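\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\req}[1]{Eq.~(\ref{#1})}
\newcommand{\cR}{{\cal R}}
\newcommand{\cO}{{\cal O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Exact Black Hole States with Colliding Null Matter\\ in Generic 2-D Dilaton Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generic 2-D dilaton gravity is quantized together with any number of ingoing and outgoing null shells, with full back reaction. The constraints are solved in closed form. The solutions are eigenstates of mass and entropy, and reduce to those of Barvinsky and Kunstatter when there are no shells. Continuity of the wave function where two shells meet determines the amplitude for them to cross. This amplitude is found explicitly for a general positive dilaton potential, which need not be analytic. It is proved to be unitary precisely when light takes an infinite Killing time to reach infinite values of the dilaton. It then also preserves the order of parallel shells, and so defines a many-body scattering operator. A shell that starts at the horizon and is classically trapped escapes with the exact probability $1/(1+e^{\Delta S})$. The shells are first quantized and carry both signs of energy. The models covered include string inspired gravity and, with the potential continued past the singularity, spherically symmetric gravity.
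\end{abstract}
\maketitle

\section{Introduction}

A quantum black hole has little dynamics until it can exchange energy with matter. Two dimensional dilaton gravity is the simplest setting in which to study this exchange without approximation. The generic theory depends on one free function, the dilaton potential, and includes Jackiw-Teitelboim gravity (JT), string inspired gravity (SIG) and spherically symmetric gravity (SSG). In vacuum its quantum constraints were solved long ago \cite{henneaux,LGK,strobl}. In particular, Barvinsky and Kunstatter \cite{BK} used the variables of Cangemi, Jackiw and Zwiebach (CJZ) \cite{CJZ} to find exact eigenstates of black hole mass and entropy, and proposed extending the construction to include matter.

Exact results with matter have since been obtained for special potentials. SIG has been quantized with conformal fields \cite{VV,CJZ,BJL}. In JT the amplitude for two particles to cross is a $6j$ symbol \cite{JT6j}, and quantum groups play the same role for the hyperbolic and trigonometric potentials \cite{qgroup}. For other potentials there is a perturbation theory \cite{GKV}, a quantum mechanics of one null shell \cite{hajicek}, and a difference equation for massive shells \cite{BBN}. Recent work on general potentials concerns the vacuum theory \cite{recent} or classical back reaction \cite{SY}. The first problem in which matter interacts with matter is the collision of two null shells. H\'aj\'\i\v{c}ek and Kouletsis \cite{HK} found its phase space in SSG and left the quantization open, and Fiamberti and Menotti \cite{FM} treated it semiclassically. We know of no exact quantum solution for a general potential.

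In this paper we give such a solution, for any number of shells moving in both directions. We find the physical states and their inner product. We then obtain the crossing amplitude as a single integral over the value of the dilaton at the collision, and prove that it is unitary and that it respects the order of parallel shells. There is no symmetry group to guarantee either property. Both follow instead from analyticity in the black hole mass. As in \cite{BK}, ``exact'' refers to a definite factor ordering, which is stated below.

Section II describes the classical theory, and Section III solves the quantum constraints. The crossing amplitude and the escape probability are derived in Section IV. Section V proves unitarity, and Section VI treats repeated collisions. Section VII contains our conclusions and the limitations of the result.

\section{Dilaton Gravity with Null Shells}

We set $\hbar=1$ and absorb the gravitational constant and the length scale of \cite{BK} into $\eta$ and $V$. The gravitational action is then
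\be
I=\frac12\int d^2x\,\sqrt{-g}\,\big(\eta R+V(\eta)\big),
\ee
and its solutions are
\be
ds^2=-F_M\,dt^2+\frac{d\eta^2}{F_M},\qquad F_M(\eta)=j(\eta)-M,\qquad \frac{dj}{d\eta}=V.
\ee
We call $M$ the mass, although it is twice the ADM mass. The horizon lies at $\eta_M=j^{-1}(M)$ and the entropy is $S(M)=2\pi\eta_M$.

Throughout, $j$ is a smooth, polynomially bounded map of the real line onto itself, with
\be
0<V\le {\rm const}\,(1+|j|).
\label{eq: class}
\ee
Unitarity will turn out to be equivalent to the further condition
\be
\int_0^{\infty}\frac{d\eta}{1+|j|}=\int^0_{-\infty}\frac{d\eta}{1+|j|}=\infty ,
\label{eq: complete}
\ee
which says that the tortoise coordinate diverges at both ends. SIG has $j=\eta$. SSG in $D\ge4$ dimensions has $j\propto\eta^{(D-3)/(D-2)}$, which we keep for $\eta$ above some small $\eta_0>0$ and continue below $\eta_0$ in any way compatible with these conditions.

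We use the first order, or Poisson sigma model, form of the action \cite{ikeda,strobl,GKV}:
\be
I=\int\Big(A_I\wedge dX^I+\tfrac12P^{IJ}A_I\wedge A_J\Big),\qquad
P^{\eta\pm}=\pm\rho^\pm,\quad P^{+-}=-V.
\label{eq: psm}
\ee
Here $X^I=(\eta,\rho^+,\rho^-)$, $A_I=(\omega,e_+,e_-)$ and $ds^2=-4e_+e_-$. The $\rho^\pm$ are the light cone components of the CJZ variables, and the mass observable is
\be
M=j(\eta)-\rho^+\rho^- .
\label{eq: mass}
\ee
On a solution $e_-=-\frac12\rho^+du$ and $e_+=-\frac12\rho^-dv$, where $u$ and $v$ are retarded and advanced time. The signs of $\rho^\pm$ label the four Kruskal quadrants, and both are positive in the exterior. The symplectic potential is $\Theta=-\int dx\,A_{I}\delta X^I$, and the constraints are $\partial_xX^I+P^{IJ}A_{J}=0$. In these expressions $A_I$ denotes the spatial component. The time components are Lagrange multipliers.

An outgoing null shell adds to the action a term $\int k\,e_-$ along its world line, where $k$ is a multiplier. We choose coordinates in which the shells sit at fixed points $x_1<\dots<x_N$. The new term then sets the time component of $e_-$ to zero at the shell, so that $\rho^-$ may jump there. The other two multipliers remain free and forbid jumps of $\eta$ and $\rho^+$. For an ingoing shell the roles of $+$ and $-$ are exchanged. Thus the constraints at the shells are
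\be
\Delta\eta=\Delta\rho^+=0\quad\hbox{(outgoing)},\qquad
\Delta\eta=\Delta\rho^-=0\quad\hbox{(ingoing)}.
\label{eq: junction}
\ee

Between the shells we use Casimir-Darboux coordinates \cite{strobl}, which in the present case can be chosen globally. Define
\be
\xi=\eta-\eta_M,\qquad h_M(\eta)=F_M(\eta)/\xi,\qquad q=\rho^+,\qquad p=\rho^-/h_M(\eta).
\ee
The function $h_M$ is smooth and positive, and $\eta=\eta_M+qp$, so $(M,q,p)$ are coordinates on the whole target space. The only independent nonzero component of $P$ is now $P^{qp}=-1$. The vacuum constraints become linear,
\be
\partial_xM=0,\qquad A_p=\partial_xq,\qquad A_q=-\partial_xp ,
\label{eq: linear}
\ee
and on their solutions a segment between two shells contributes
\be
\Theta=-T\,\delta M+(p\,\delta q)_{\rm outer}-(p\,\delta q)_{\rm inner}-\delta\!\int p\,dq,\qquad T=\int dx\,A_M .
\label{eq: theta}
\ee
This is an instance of the phase space of Cattaneo and Felder \cite{CF}.

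As in \cite{LW,BK}, the slice begins at a bifurcation point, where $q=p=0$. At its far end we fix $\eta$ and $\rho^+$. The terms $p\,\delta q$ then drop out at these two points. If the masses of the segments are $M_0,\dots,M_N$, the surface Hamiltonian of \cite{BK} is
\be
H=\tfrac12M_N-\nu\,\eta_{M_0},
\label{eq: H}
\ee
where $\nu$ is the rate at which the slice is boosted at the bifurcation point.

Finally, let an outgoing shell meet an ingoing one. Denote the masses inside and outside the pair by $M_L$ and $M_R$, and the mass between the shells by $M$ before the collision and $M'$ after it. At the collision all four regions have the same $\eta$. By \req{eq: junction}, the earlier middle region has the $\rho^+$ of the inside and the $\rho^-$ of the outside, and the later one has the reverse. \req{eq: mass} then gives the Dray-'t~Hooft-Redmount relation \cite{DTR}
\be
F_{M}F_{M'}=F_{M_L}F_{M_R}.
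\label{eq: DTR}
\ee

\section{Quantum Theory}

The constraints (\ref{eq: linear}) present no ordering problem. With $A_I=i\delta/\delta X^I$, they are solved by functionals supported on constant $M$ and proportional to $\exp(-i\int p\,dq)$. In accordance with \req{eq: theta}, the remaining factor is a function of the masses and of the values of $q$ on the two sides of each shell. From here on we deal only with this factor, which depends on finitely many variables.

The outer end of a segment of mass $M$ carries the Hilbert space ${\cal H}_M=L^2(dq)$, on which $\hat\rho^+=q$ and $\hat\eta=\eta_M-i(q\partial_q+\frac12)$. We diagonalize the dilaton by writing
\be
\chi(q)=\sum_{\sigma=\pm}\theta(\sigma q)\int\frac{d\eta}{\sqrt{2\pi}}\,\chi_\sigma(\eta)\,|q|^{-1/2+i\xi}.
\label{eq: mellin}
\ee
The positive operator $\Lambda=|q|^{-1}$ then acts as an imaginary shift, $(\Lambda^s\chi)(\eta)=\chi(\eta-is)$. The ordering of \req{eq: mass} is fixed by taking
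\be
\hat\rho^-={\rm sgn}(q)\,\Lambda^{1/2}F_M(\eta)\Lambda^{1/2}.
\label{eq: ordering}
\ee
Its domain consists of those $\chi$ for which both $\chi(\eta)$ and $F_M(\eta)\chi(\eta-i/2)$ extend analytically to $-\frac12<\im\eta<0$, and are continuous and rapidly decreasing on the closed strip. Note that $j$ is only ever evaluated on the real axis.

To diagonalize $\hat\rho^-$ we need the solution of a first order difference equation. Let $K(\zeta)=\frac12\tanh\pi\zeta$, and for a function $\ell$ on the real line put
\be
G[\ell](\zeta)=\exp\Big(i\int dt\,\big[K(\zeta-t)-K(-t)\big]\,\ell(t)\Big),\qquad |\im\zeta|<\tfrac12 .
\label{eq: G}
\ee
This is analytic and has no zeros. For real $b$ and $y$ we have $\int ds\,[K(s+iy)-K(s)]=iy$, and hence
\be
\ln\frac{G(b+iy)}{G(b)}=-y\,\ell(b)+i\int ds\,\big[K(s+iy)-K(s)\big]\big[\ell(b-s)-\ell(b)\big].
\label{eq: G estimate}
\ee
Now $|s|\,|K(s+iy)-K(s)|\le{\rm const}\,e^{-|s|}$ for $|y|\le\frac12$. If $\ell$ has a bounded derivative, the last integral is therefore bounded and continuous on the closed strip. It takes the same value on both edges, because $K$ has period $i$. Thus
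\be
G(\eta-i/2)=e^{\ell(\eta)}\,G(\eta+i/2).
\label{eq: G difference}
\ee

By \req{eq: class} this applies to $g_M=G[\ln h_M]$. This function is a pure phase on the real axis, and $g_M^{\pm1}$ are polynomially bounded on the strip. \req{eq: G difference} gives
\be
\xi\,(g_M\chi)(\eta-i/2)=g_M(\eta+i/2)\,F_M(\eta)\,\chi(\eta-i/2).
\ee
Multiplication by $g_M$ is therefore a unitary map that takes the operator (\ref{eq: ordering}), with its domain, to the same operator with $F_M$ replaced by $\xi$. In that case the two domain conditions combine into analyticity for $-1<\im\eta<0$, and the operator is $-i\partial_q$. Its domain contains the smooth functions compactly supported away from $q=0$, and its members vanish at $q=0$ because $\chi/q\in L^2$. The self-adjoint extensions are accordingly given by $\chi(0^+)=e^{i\alpha}\chi(0^-)$. They are related by constant changes of phase on $q<0$, which commute with $\hat\eta$ and $\hat\rho^+$. Up to this equivalence there is a unique self-adjoint $\hat\rho^-$, namely
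\be
\hat\rho^-=g_M(\hat\eta)^{-1}\,(-i\partial_q)\,g_M(\hat\eta).
\ee

The wave function in the $\rho^-$ representation is the Fourier transform of $g_M\chi$. We expand it as in \req{eq: mellin}, using the functions $\theta(\tau\rho^-)|\rho^-|^{-1/2-i\xi}$ with $\tau=\pm$. By Euler's integral its components are $\cR_M(\eta)\chi(\eta)$, where
\be
\cR_M=\begin{pmatrix}r^M_+&r^M_-\\ r^M_-&r^M_+\end{pmatrix},\qquad
r^M_\epsilon=e^{\epsilon(\pi\xi/2-i\pi/4)}\,n_M,\qquad
n_M=\frac{\Gamma(\frac12+i\xi)}{\sqrt{2\pi}}\;g_M .
\label{eq: R}
\ee
For $g_M=1$ this is the matrix used by 't~Hooft \cite{thooft2}. For real $\eta$ it is symmetric and unitary, and
\be
|r^M_\epsilon|^2=\frac1{1+e^{-2\pi\epsilon\xi}},\qquad
n_M=e^{i\alpha_M}\,\frac{G[\ln|F_M|]}{\sqrt{2\cosh\pi\xi}},
\label{eq: n}
\ee
with a real constant $\alpha_M$.\footnote{For $\re w>0$, both $\int dt\,K'(t)\ln(w+it)$ and $(\Gamma'/\Gamma)(\frac12+w)$ have the derivative $\int_0^\infty ds\,s\,e^{-ws}/[2\sinh(s/2)]$, and both are $\ln w+o(1)$ for large $w$. They are therefore equal. Letting $w\to i\xi$ gives $\partial_\xi\arg\Gamma(\frac12+i\xi)=\int dt\,K'(\xi-t)\ln|t|$, which is the statement about the phase.} Changing $j$ below $\eta_0$ multiplies $r^M_\epsilon$, for $\eta_M>\eta_0$, by a constant phase times $1+O(e^{-2\pi(\eta-\eta_0)})$. In SSG this matrix is thus exponentially insensitive to the continuation away from the singularity.

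We can now impose the constraints (\ref{eq: junction}). The two ends that meet at $x_i$ enter \req{eq: theta} with opposite signs. The dependence of the state on the two values of $q$ is therefore the kernel of an operator $O_i:{\cal H}_{M_i}\to{\cal H}_{M_{i-1}}$. Fields just inside the shell act on $O_i$ from the left, and fields just outside act from the right.

For an outgoing shell, $\Delta\hat\rho^+=0$ says that $O_i$ is multiplication by a function $o(q)$. Averaging over the group generated by this constraint gives these solutions the norm $\int dq\,|o|^2$. The jump of the dilaton acts on them as $\eta_{M_{i-1}}-\eta_{M_i}-iq\partial_q$. We impose its Hermitian part,\footnote{The resulting shift by $i/2$ is the standard correction for a constraint group that is not unimodular \cite{GM}. Here the group is that of affine maps of the line.}
\be
\big[\eta_{M_{i-1}}-\eta_{M_i}-i(q\partial_q+\tfrac12)\big]\,o=0 .
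\ee
This operator has Lebesgue spectrum of multiplicity two. Its generalized null vectors are $\theta(\sigma q)|q|^{-1/2+i(\eta_{M_i}-\eta_{M_{i-1}})}$, and group averaging makes them orthonormal up to a numerical factor. The same argument in the $\rho^-$ representation applies to an ingoing shell. With $P_\pm$ the projectors on the two components, the solutions are
\be
O^{\rm out}_\sigma=P_\sigma\Lambda^{1/2},\qquad
O^{\rm in}_\tau=\cR_{M_{i-1}}^\dagger\,P_\tau\Lambda^{-1/2}\,\cR_{M_i}.
\label{eq: O}
\ee
The sign tells on which side of the horizon the shell moves.

For a given sequence of ingoing and outgoing shells along the slice, the physical states are thus spanned by
\be
\Psi=\exp\Big(-i\sum_{i=0}^N\int_{x_i}^{x_{i+1}}p\,dq\Big)\prod_{i=1}^N\big\langle q(x_i^-)\big|\,O_{\sigma_i}\,\big|q(x_i^+)\big\rangle ,
\label{eq: states}
\ee
supported on $M(x)=M_i$ in the $i$th segment. Here $x_0$ and $x_{N+1}$ are the ends of the slice. A general state has coefficients $c_{\sigma_1,\dots,\sigma_N}(M_0,\dots,M_N)$ and squared norm $\sum\int d^{N+1}M\,|c|^2$. Each state (\ref{eq: states}) has ADM mass $M_N/2$ and entropy $S(M_0)$ at the bifurcation point, and so is an eigenstate of the Hamiltonian (\ref{eq: H}). For $N\ge1$ the mass and the entropy are independent, and their joint spectrum is continuous.

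For $N=0$ the phase is $-\int\xi\,d\ln\rho^+$. The bulk phase found in \cite{BK} is $-\frac12\int\xi\,d\ln(\rho^+/\rho^-)$. The two differ only by a function of $M$ and of the boundary dilaton, so the vacuum states are recovered.

\section{Crossing Shells}

So far each sequence of shells has its own Hilbert space. Classically the sequences (out, in) and (in, out) are joined along the configurations in which the middle segment has zero length. As for any contact interaction, we require the two wave functions to agree there. A segment of zero length has $T=0$ and equal fields at its ends. The wave function at contact is therefore obtained by multiplying the two operators $O$ and integrating over the middle mass. Using the notation of \req{eq: DTR}, and holding $M_L$ and $M_R$ fixed, the condition is
\be
\sum_{\sigma,\tau}\int dM\;c_{\sigma,\tau}(M)\,O^{\rm out}_\sigma O^{\rm in}_\tau
=\sum_{\tau,\sigma}\int dM'\;c'_{\tau,\sigma}(M')\,O^{\rm in}_\tau O^{\rm out}_\sigma .
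\label{eq: contact}
\ee
It is not evident that this can be solved for $c'$, or that a solution conserves probability.

The products in \req{eq: contact} contain $\Lambda^{-1/2}r^M_\epsilon\Lambda^{1/2}$ and its adjoint. The first of these is multiplication by
\be
\psi^M_\epsilon(\eta)=r^M_\epsilon(\eta+i/2-i0)
=\frac{\Gamma(i\xi+0)}{\sqrt{2\pi}}\;e^{\epsilon\pi\xi/2}\,g_M(\eta+i/2).
\label{eq: psi}
\ee
By \req{eq: G difference} these functions obey
\be
\big(j(\eta)-\epsilon\Lambda\big)\psi^M_\epsilon=M\,\psi^M_\epsilon .
\label{eq: eigen}
\ee
They are eigenfunctions of the middle mass, in the representation where the dilaton at the collision is diagonal. Let $\cal D$ be the span of the Gaussians $e^{-a\eta^2+b\eta}$, with $a>0$ and $b$ complex. For $f\in\cal D$ define
\be
(U_\epsilon f)(M)=\int\frac{d\eta}{\sqrt{2\pi}}\;\overline{\psi^M_\epsilon(\eta)}\,f(\eta)
=\int\frac{d\eta}{\sqrt{2\pi}}\;\overline{r^M_\epsilon(\eta)}\,f(\eta+i/2).
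\label{eq: U}
\ee
The second integral converges absolutely. It also gives a precise meaning to the operator products, since the matrix element of $\Lambda^{1/2}\,\overline{r^M_\epsilon}\,\Lambda^{-1/2}$ between $f_1,f_2\in\cal D$ is $\sqrt{2\pi}\,U_\epsilon(\bar f_1f_2)$. In Section V we prove the following.

\medskip
\noindent{\it Each $U_\epsilon$ extends to an isometry from $L^2(d\eta)$ into $L^2(dM)$. It is onto if and only if the integral in \req{eq: complete} diverges at $\eta=\epsilon\infty$.}
\medskip

We assume \req{eq: complete} for the rest of this section. Introduce the matrices
\be
C_{\sigma,\tau}(\eta)=U_{\sigma\tau}^{T}\,c_{\sigma,\tau},\qquad
C'_{\tau,\sigma}(\eta)=U_{\tau\sigma}^\dagger\,c'_{\tau,\sigma},
\ee
where $U^Tc=\overline{U^\dagger\bar c}$, and a subscript without a comma is the product of two signs. By \req{eq: O}, the two sides of \req{eq: contact} are $\sqrt{2\pi}\,C\cR_{M_R}$ and $\sqrt{2\pi}\,\cR_{M_L}^\dagger C'$. The contact condition is therefore algebraic:
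\be
C'(\eta)=\cR_{M_L}(\eta)\,C(\eta)\,\cR_{M_R}(\eta).
\label{eq: algebraic}
\ee
It has the unique solution $c'=Wc$, where $W$ is the product of the three unitary maps $c\to C\to C'\to c'$. Its kernel, a distribution in $M$ and $M'$, is
\be
W_{\tau',\sigma';\,\sigma,\tau}(M',M)=\int\frac{d\eta}{2\pi}\;
\overline{\psi^{M'}_{\tau'\sigma'}}\;r^{M_L}_{\tau'\sigma}\;\overline{\psi^{M}_{\sigma\tau}}\;r^{M_R}_{\tau\sigma'} .
\label{eq: W}
\ee
This is the exact crossing amplitude, with one factor for each of the four regions. It is diagonal in $M_0$ and $M_N$, and so commutes with the ADM mass, the entropy and the Hamiltonian. If \req{eq: complete} fails, the same formula gives only a partial isometry. This is to be expected, since with anti-de Sitter asymptotics a shell can reach the boundary without having crossed the other.

There are two checks. When $F_M$ varies slowly, \req{eq: n} shows that the phase of $r^M_\epsilon$ has derivative $\ln|F_M|$, so the stationary phase condition for \req{eq: W} is \req{eq: DTR}. For SIG we have $g_M=1$ and $\hat\rho^-=\hat p=-i\partial_q$. The shell operators are then superpositions of $e^{ikq}$ and $e^{-ik'\hat p}$, where $k$ and $k'$ are the Kruskal momenta. Reordering these exponentials in \req{eq: contact} shows that $W$ is multiplication by $e^{ikk'}$, which is the known shock wave amplitude \cite{thooft1,VV}.

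Now suppose that both shells start in the exterior, so that only $c\equiv c_{+,+}$ is nonzero, and let $\|c\|=1$. The outgoing shell escapes if $\sigma'=+$. Summing over $\tau'$ in \req{eq: algebraic} and using \req{eq: n}, we find
\be
{\rm Prob}({\rm escape})=\int d\eta\;\frac{|C_{+,+}(\eta)|^2}{1+e^{S(M_R)-2\pi\eta}} .
\ee
Classically the Fermi factor would be a step function at the outer horizon.

Delaying the outgoing shell by a retarded time $2t$ replaces $c$ by $e^{iMt}c$. To take $t\to+\infty$, write \req{eq: psi} as
\be
\overline{\psi^M_+(\eta)}=\frac{\beta(M,\eta)}{j(\eta)-M+i0}.
\ee
The function $\beta$ is continuously differentiable in $M$. \req{eq: G estimate} gives $|g_M(\eta+i/2)|^2=1/h_M$, so $|\beta|^2=V/2\pi$ at $M=j(\eta)$. For smooth $c$ of compact support only the pole survives the limit, by the Riemann-Lebesgue lemma, and $|C_{+,+}(\eta)|^2\to V(\eta)|c(j(\eta))|^2$ at every $\eta$. Both sides integrate to one, so the convergence holds in $L^1$, and it extends to all $c$ by density. Hence
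\be
\lim_{t\to\infty}{\rm Prob}({\rm escape})=\int dM\;\frac{|c(M)|^2}{1+e^{S(M_R)-S(M)}} .
\label{eq: escape}
\ee
For $M_R>M$ the classical probability is zero. In SIG the late shell escapes exactly when $k'<0$, so \req{eq: escape} is the weight of negative Kruskal frequencies in the ingoing wave packet. The factor $e^{-\Delta S}$ is familiar from WKB treatments of such Bogoliubov coefficients \cite{KW}. Here it holds with no correction, for every potential considered and for any size of $\Delta S$.

\section{Unitarity}

We now prove the statement made after \req{eq: U}. Operators like that in \req{eq: eigen} have been diagonalized for particular analytic coefficients by means of special functions \cite{neretin}. We shall instead construct a resolvent by factorization, an idea that comes from the spectral theory of Toeplitz and singular integral operators \cite{rosenblum}. It suffices to treat $U\equiv U_+$. Indeed, by \req{eq: n}, replacing $j(\eta)$ by $-j(-\eta)$, reversing $\eta$ and $M$ and taking complex conjugates turns $U_-$ into $U_+$, up to a phase depending on $M$.

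For nonreal $z$ let $\ell_z=\ln(z-j)$, on the principal branch. It has a bounded derivative by \req{eq: class}. Put
\be
G_z=G[\ell_z],\qquad Q_z(\eta,\eta')=G_z(\eta)/G_z(\eta').
\ee
These are analytic in $z$. For real arguments, $K(\eta-t)-K(\eta'-t)$ has a fixed sign and integral $\eta-\eta'$. Since $|\im\ell_z|<\pi$, it follows that
\be
|Q_z(\eta,\eta')|\le e^{\pi|\eta-\eta'|},\qquad |G_z(\eta)|^{\pm1}\le e^{\pi|\eta|}.
\label{eq: bound}
\ee
On the real axis $\ell_{M\pm i0}(t)=\ln|F_M(t)|\pm i\pi\theta(t-\eta_M)$. The step function contributes to $G$ a constant times $(1+e^{2\pi\xi})^{\mp1/2}$. Comparison with \req{eq: n} gives
\be
Q_{M+i0}=e^{-\pi(\eta-\eta')/2}\,\frac{n_M(\eta)}{n_M(\eta')},\qquad
Q_{M-i0}=e^{\pi(\eta-\eta')/2}\,\frac{\overline{n_M(\eta')}}{\overline{n_M(\eta)}} .
\label{eq: Q boundary}
\ee
Using $|n_M|^{-2}=2\cosh\pi\xi$, we obtain the discontinuity
\be
Q_{M+i0}-Q_{M-i0}=-2\sinh\pi(\eta-\eta')\;r_+^M(\eta)\,\overline{r_+^M(\eta')}.
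\label{eq: jump}
\ee

Take $f\in\cal D$ and let $\phi(\eta)=f(\eta+i/2)$. The operator $B=\Lambda/(1+\Lambda)$ multiplies $e^{ik\eta}$ by $\frac12+\frac12\tanh\frac k2$ and has norm one. Its kernel is obtained by Fourier transformation, and we define
\be
m(z)=-\big\langle\overline{G_z}\,\phi,\;B\,G_z^{-1}\phi\big\rangle
=-\tfrac12\|\phi\|^2-i\;{\rm P}\!\!\iint d\eta\,d\eta'\;\frac{\overline{\phi(\eta)}\,Q_z(\eta,\eta')\,\phi(\eta')}{2\sinh\pi(\eta-\eta')} .
\label{eq: m}
\ee
By \req{eq: bound}, $m$ is bounded and analytic off the real axis, and its boundary values exist by dominated convergence. Also $m(\bar z)=\overline{m(z)}$, since $\overline{G_z}=1/G_{\bar z}$. \req{eq: jump} then shows that $\im m(M+i0)=\pi|Uf(M)|^2$. A bounded harmonic function is the Poisson integral of its boundary values, so
\be
\im m(z)=\im z\int dM\;\frac{|Uf(M)|^2}{|M-z|^2}.
\label{eq: poisson}
\ee

Next let $z=iy$ with $y\to+\infty$. We have $Q_z=z^{i(\eta-\eta')}e^{E}$, where
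\be
E=i\int dt\,\big[K(\eta-t)-K(\eta'-t)\big]\ln\big(1+ij(t)/y\big).
\ee
Since $z^{i\eta}\Lambda z^{-i\eta}=\Lambda/z$, setting $E=0$ in \req{eq: m} gives $-\langle f,(z+\Lambda)^{-1}f\rangle$. This identity is immediate for $z>0$ and extends by analyticity. To estimate the remainder, note that $\re E\le\pi|\eta-\eta'|/2$. Moreover $yE$ converges pointwise, and is bounded by $|\eta-\eta'|$ times a fixed polynomial in $\eta$ and $\eta'$. Apart from the factor $y^{i(\eta-\eta')}$, the integrand of the remainder, multiplied by $y$, therefore converges in $L^1$. By the Riemann-Lebesgue lemma the remainder is $o(1/y)$. Thus $y\,m(iy)\to i\|f\|^2$. Comparing with \req{eq: poisson} and using monotone convergence, we find
\be
\|Uf\|=\|f\|,\qquad m(z)=\int dM\;\frac{|Uf(M)|^2}{M-z}.
\label{eq: isometry}
\ee
Hence $U$ is an isometry.

To find its range we ask whether it contains $Uf/(M-z)$. This is so exactly when
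\be
f_z=U^\dagger\big[Uf/(M-z)\big]
\ee
has the same norm as $Uf/(M-z)$. We first compute $f_z$. The function $s(\zeta)=f(\zeta)/G_z(\zeta-i/2)$ is analytic for $0<\im\zeta<1$, and is continuous with Gaussian decay on the closed strip. Since $B=(\Lambda^{1/2}+\Lambda^{-1/2})^{-1}\Lambda^{1/2}$,
\be
w(\zeta)\equiv-(BG_z^{-1}\phi)(\zeta)=-\int dt\;\frac{s(t)}{2\cosh\pi(\zeta-t)} .
\ee
Raising the contour continues $w$ to $-\frac12<\im\zeta<\frac32$. There it satisfies $w(\zeta+i/2)+w(\zeta-i/2)=-s(\zeta)$, which extends it continuously to the lower edge. Expanding the hyperbolic cosine, and using this relation near the lower edge, gives
\be
w=-\kappa\,e^{-\pi\zeta}+O(e^{-3\pi\re\zeta})\quad(\re\zeta\to+\infty),\qquad
w=O(e^{\pi\re\zeta})\quad(\re\zeta\to-\infty),
\label{eq: w}
\ee
uniformly for $|\im\zeta|\le\frac12$. Here $\kappa=\int dt\,e^{\pi t}s(t)$.

Let $\varphi=G_zw$. The polarized form of \req{eq: isometry} reads $\langle f_1,f_z\rangle=\langle\Lambda^{-1/2}f_1,\varphi\rangle$ for all $f_1\in\cal D$. Shifting the contour gives $f_z(\eta)=\varphi(\eta+i/2)$. By \req{eq: G difference},
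\be
(j-z)\,\varphi(\eta+i/2)-\varphi(\eta-i/2)=f(\eta).
\ee
We multiply this by $\overline{f_z}$, integrate from $a$ to $b$ and take the imaginary part. The second term is evaluated by applying Cauchy's theorem to $\overline{\varphi(\bar\zeta)}\varphi(\zeta)$ on the rectangle $a\le\re\zeta\le b$, $|\im\zeta|\le\frac12$. Since $\langle f,f_z\rangle=m(z)$, the result in the limit of a long rectangle is
\be
\Big\|\frac{Uf}{M-z}\Big\|^2-\|f_z\|^2=-\frac{J(+\infty)-J(-\infty)}{2\im z},\qquad
J(b)=\int_{-1/2}^{1/2}dy\;\overline{\varphi(b-iy)}\,\varphi(b+iy).
\label{eq: flux}
\ee

It remains to evaluate the flux $J$. The function $\im\ell_z$ tends to $0$ at $-\infty$ and to $\pi\,{\rm sgn}(\im z)$ at $+\infty$. \req{eq: G estimate} and dominated convergence then give, as $b\to\pm\infty$,
\be
\overline{G_z(b-iy)}\,G_z(b+iy)=|G_z(b)|^2\exp\big(-2iy\im\ell_z(b)+o(1)\big).
\ee
At $-\infty$ we have $|G_z(b)|=e^{o(|b|)}$, so $J(-\infty)=0$ by \req{eq: w}. If $\im z>0$, then $|G_z(b)|\le1$ for $b>0$, and $J(+\infty)=0$ as well. If $\im z<0$ the $y$-dependent phases cancel, and $J(b)=(|\kappa|^2+o(1))\,e^{-2\pi b}|G_z(b)|^2$. Monotone convergence in \req{eq: G} yields
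\be
J(+\infty)=|\kappa|^2\exp\Big(-2\int dt\;\frac{\arg(j(t)-z)}{1+e^{-2\pi t}}\Big).
\ee
The integrand is positive and behaves as $|\im z|/j(t)$ for large $t$.

If $\int^\infty d\eta/j$ converges, then $J(+\infty)>0$ for any $f$ with $\kappa\ne0$, and $U$ is not onto. If it diverges, $Uf/(M-z)$ lies in the range for every nonreal $z$. Any $c$ orthogonal to the range then makes the Cauchy transform of $\bar c\,Uf$ vanish, so $\bar c\,Uf=0$ almost everywhere. Take $f=e^{-\eta^2+ik\eta}$ with $k$ rational. By \req{eq: U} and the uniqueness of Fourier transforms, these functions $Uf$ have no common zero. Hence $c=0$ and $U$ is unitary. This completes the proof.

\section{Many Shells}

We again assume \req{eq: complete}. Call the sequence in which all outgoing shells lie inside all ingoing ones the initial sequence. Any other sequence is reached from it by a set of crossings, subject only to the order in which each shell meets the others. Two admissible ways of performing them differ by interchanges of successive crossings of disjoint pairs. The corresponding operators $W$ commute, because neither depends on the mass or the signs that the other changes. The Hilbert spaces of all sequences are therefore identified unitarily and without ambiguity.

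One requirement remains. In solving the constraints we did not restrict the sign of the zweibein, so the slice may fold back on itself. Shells moving in the same direction never cross, and their order along the slice should be their true order in spacetime. Since $W$ is nonlocal, it might be expected to violate this condition. We now show that it does not.

Consider two adjacent outgoing shells, with signs $\sigma_1$ (inner) and $\sigma_2$ (outer) and with mass $M$ between them. On an unfolded slice $e_->0$. At a zero of $\rho^+$ the constraints give $\partial_x\rho^+=Ve_-$, so the case $(\sigma_1,\sigma_2)=(+,-)$ is excluded. If the signs are equal, the separation $\Delta u$ from the inner to the outer shell has the opposite sign to $\sigma_1$. Rewriting \req{eq: theta} in the coordinates $(M,\eta,\rho^+)$ replaces $T$ by $-\int e_-/\rho^+=\Delta u/2$, so $\Delta u=2i\partial/\partial M$ on the coefficients $c$. Let $H^2_\pm$ be the Hardy spaces of the upper and lower half planes in $M$, and for $\lambda=\pm$ define the subspace
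\be
\cO^\lambda:\qquad c_{\lambda,\lambda}\in H^2_+,\qquad c_{-\lambda,-\lambda}\in H^2_-,\qquad c_{\lambda,-\lambda}=0 .
\label{eq: order}
\ee
The correctly ordered states form $\cO^+$, and $\cO^-$ is its orthogonal complement.

Let an ingoing shell cross first the outer shell and then the inner one. Between these events the sequence is (out, in, out), and we call the sign of the ingoing shell $\tau$. In this intermediate state apply $U^T$ to the mass just inside the ingoing shell and $U^\dagger$ to the mass just outside it. This gives, unitarily, a function $Z_\tau(a,b)$ of the values $a$ and $b$ of the dilaton at the inner and outer collisions. Spectator variables are suppressed. \req{eq: algebraic} for the outer collision gives
\be
Z_\tau(\,\cdot\,,b)=U^T_{\sigma_1\tau}\sum_{\sigma_2}r^M_{\tau\sigma_2}(b)\;\tilde c_{\sigma_1,\sigma_2}(M;b).
\label{eq: Z before}
\ee
Here $\tilde c=C\cR_{M_R}$ is obtained from the initial coefficients by a unitary map that is diagonal in $\sigma_1,\sigma_2$ and independent of $M$. It therefore lies in $\cO^\lambda$ exactly when they do.

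The two vectors
\be
d^{\,\lambda}_\tau(b-a)=\exp\Big[\lambda\tau\Big(\frac\pi2(b-a)-\frac{i\pi}4\Big)\Big],\qquad\lambda=\pm,
\ee
are orthogonal for all $a$ and $b$. We compute the component of $Z$ along $d^{-\lambda}$, tested against $f\in\cal D$. From \req{eq: U},
\be
\int da\,f(a)\sum_\tau\overline{d^{-\lambda}_\tau}\,Z_\tau
=\sum_{\sigma_2}\int dM\;\tilde c_{\sigma_1,\sigma_2}\int\frac{da}{\sqrt{2\pi}}\;f(a+i/2)\;Y_{\sigma_1,\sigma_2},
\label{eq: pairing}
\ee
where
\be
Y_{\sigma_1,\sigma_2}=\sum_\tau e^{-\lambda\tau\pi(b-a)/2}\;r^M_{\tau\sigma_2}(b)\,\overline{r^M_{\tau\sigma_1}(a)} .
\ee
The sum over $\tau$ is elementary. Eqs.~(\ref{eq: R}) and (\ref{eq: Q boundary}) give
\begin{align}
Y_{\lambda,\lambda}&=n_M(b)/n_M(a)=e^{\pi(b-a)/2}\,Q_{M+i0}(b,a),\nonumber\\
Y_{-\lambda,-\lambda}&=\overline{n_M(a)}/\overline{n_M(b)}=e^{-\pi(b-a)/2}\,Q_{M-i0}(b,a),\nonumber\\
Y_{-\lambda,\lambda}&=0 .
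\end{align}
In the first case the integral over $a$ in \req{eq: pairing} is bounded and analytic in the upper half of the $M$ plane, by \req{eq: bound}. It is also square integrable, being a sum of functions in the ranges of $U_\pm$ with bounded coefficients. It therefore belongs to $H^2_+$. In the second case it belongs to $H^2_-$. The product of two functions in the same Hardy space has zero integral, so \req{eq: pairing} vanishes for $\tilde c\in\cO^\lambda$. Thus a unitary map takes the complementary subspaces $\cO^\pm$ into the complementary subspaces $Z\propto d^\pm$, and hence onto them. The initial state is correctly ordered if and only if $Z_\tau\propto d^+_\tau(b-a)$.

Now let $M$ be the mass between the outgoing shells after both collisions, and let $\sigma_1',\sigma_2'$ be their final signs. Inverting \req{eq: algebraic} for the inner collision gives
\be
Z_\tau(a,\,\cdot\,)=U^\dagger_{\tau\sigma_2'}\sum_{\sigma_1'}\overline{r^M_{\sigma_1'\tau}(a)}\;\tilde c\,'_{\sigma_1',\sigma_2'}(M;a),
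\ee
where $\tilde c\,'=\cR_{M_L}^\dagger C'$ is correctly ordered exactly when the final state is. The complex conjugate of this equation is \req{eq: Z before}, with $a$ and $b$ exchanged and with $\tilde c$ replaced by the Hermitian conjugate of the matrix $\tilde c\,'$. Hermitian conjugation exchanges $\cO^+$ and $\cO^-$. The final state is therefore correctly ordered if and only if
\be
Z_\tau\propto\overline{d^-_\tau(a-b)}=d^+_\tau(b-a).
\ee
This is the same condition as before, so {\it the order of two parallel shells is exactly preserved when a third shell crosses them.} The result also holds for a pair of ingoing shells, for which $H^2_+$ and $H^2_-$ are exchanged in \req{eq: order}. Indeed, since $\overline{\cR}=\cR^{-1}$, \req{eq: algebraic} is invariant under complex conjugation combined with the exchange of ingoing and outgoing shells.

Crossings that do not involve a given pair commute with its ordering condition. Any sequence in which the pair is adjacent can be reached from the initial one by moving the pair as a unit. Hence, if all the ordering conditions hold in the initial sequence, they hold for every adjacent parallel pair in every sequence.

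The ordered states have a simple description. In the initial or the final sequence, expand $c$ in the functions $\prod_ie^{i(M_i-M_{i-1})t_i}$. Assign the position $\sigma_ie^{-t_i}$ to an outgoing shell and $\sigma_ie^{t_i}$ to an ingoing one. The ordering conditions say that these positions increase outward within each family. Square integrable functions of ordered points are equivalent to antisymmetric functions. The physical Hilbert space for all shell numbers together is therefore
\be
{\cal H}_{\rm phys}=L^2(dM_0)\otimes{\cal F}_{\rm out}\otimes{\cal F}_{\rm in},
\ee
where each ${\cal F}$ is the antisymmetric Fock space over $L^2(\mathbb R)$. The product of the amplitudes (\ref{eq: W}) over all collisions is a unitary scattering operator on this space.

\section{Conclusions}

We have extended the exact black hole states of generic dilaton gravity to any number of interacting null shells. Given the orderings of Section III and the contact condition (\ref{eq: contact}), the states (\ref{eq: states}), the amplitude (\ref{eq: W}) and the escape probability (\ref{eq: escape}) involve no approximation. Exact crossing amplitudes were previously tied to special potentials with an underlying group or quantum group. The present analysis shows that no such structure is needed for unitarity or for the preservation of order. The potential enters only through the horizon values $\eta_M$ and the single quadrature $g_M$.

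The result has two main limitations. First, the shells are first quantized, and both signs of their energy are needed for completeness. The Fock spaces above are those of an empty Dirac sea, as in the first step of a Bethe ansatz. We have not filled the sea, so the conformal anomaly and the evaporation of the black hole are not described. Second, $j$ was taken to be monotonic on the whole line. This excludes black holes with several horizons, and in SSG it replaces the singularity by a continuation of the potential. Filling the sea is the natural next problem, and the many-body amplitudes found here provide the starting point for it.

\begin{thebibliography}{99}
\bibitem{henneaux} M. Henneaux, Phys. Rev. Lett. {\bf 54}, 959 (1985).
\bibitem{LGK} D. Louis-Martinez, J. Gegenberg and G. Kunstatter, Phys. Lett. B {\bf 321}, 193 (1994), gr-qc/9309018.
\bibitem{strobl} P. Schaller and T. Strobl, Mod. Phys. Lett. A {\bf 9}, 3129 (1994).
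\bibitem{BK} A. Barvinsky and G. Kunstatter, ``Exact physical black hole states in generic 2-D dilaton gravity,'' hep-th/9606134.
\bibitem{CJZ} D. Cangemi, R. Jackiw and B. Zwiebach, Ann. Phys. {\bf 245}, 408 (1996).
\bibitem{VV} E. Verlinde and H. Verlinde, Nucl. Phys. B {\bf 406}, 43 (1993), hep-th/9302022.
\bibitem{BJL} E. Benedict, R. Jackiw and H.-J. Lee, Phys. Rev. D {\bf 54}, 6213 (1996); K. V. Kucha\v{r}, J. D. Romano and M. Varadarajan, Phys. Rev. D {\bf 55}, 795 (1997).
\bibitem{JT6j} T. G. Mertens, G. J. Turiaci and H. Verlinde, JHEP {\bf 08}, 136 (2017); H. T. Lam, T. G. Mertens, G. J. Turiaci and H. Verlinde, JHEP {\bf 11}, 182 (2018); L. V. Iliesiu, S. S. Pufu, H. Verlinde and Y. Wang, arXiv:1905.02726.
\bibitem{qgroup} Y. Fan and T. G. Mertens, arXiv:2109.07770; A. Blommaert, T. G. Mertens and J. Papalini, arXiv:2404.03535.
\bibitem{GKV} D. Grumiller, W. Kummer and D. V. Vassilevich, Phys. Rep. {\bf 369}, 327 (2002), hep-th/0204253.
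\bibitem{hajicek} P. H\'aj\'\i\v{c}ek, ``Unitary dynamics of spherical null gravitating shells,'' hep-th/0007005.
\bibitem{BBN} V. A. Berezin, A. M. Boyarsky and A. Yu. Neronov, Phys. Rev. D {\bf 57}, 1118 (1998), gr-qc/9708060.
\bibitem{recent} L. Griguolo, J. Papalini, L. Russo and D. Seminara, arXiv:2512.21774; F. Mariani, T. G. Mertens, J. Papalini and T. Tappeiner, arXiv:2608.04745.
\bibitem{SY} D. Stanford and Z. Yang, arXiv:2612.04224.
\bibitem{HK} P. H\'aj\'\i\v{c}ek and I. Kouletsis, ``Pair of null gravitating shells I, II, III,'' gr-qc/0112060, gr-qc/0112061, gr-qc/0112062.
\bibitem{FM} F. Fiamberti and P. Menotti, ``Reduced Hamiltonian for intersecting shells,'' arXiv:0708.2868.
\bibitem{ikeda} N. Ikeda, Ann. Phys. {\bf 235}, 435 (1994).
\bibitem{CF} A. S. Cattaneo and G. Felder, ``Poisson sigma models and symplectic groupoids,'' math/0003023.
\bibitem{LW} J. Louko and B. F. Whiting, Phys. Rev. D {\bf 51}, 5583 (1995).
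\bibitem{DTR} T. Dray and G. 't Hooft, Commun. Math. Phys. {\bf 99}, 613 (1985); I. H. Redmount, Prog. Theor. Phys. {\bf 73}, 1401 (1985).
\bibitem{thooft2} G. 't Hooft, Found. Phys. {\bf 46}, 1185 (2016); see also P. Betzios, N. Gaddam and O. Papadoulaki, JHEP {\bf 11}, 131 (2016).
\bibitem{GM} D. Giulini and D. Marolf, Class. Quantum Grav. {\bf 16}, 2489 (1999).
\bibitem{thooft1} G. 't Hooft, Phys. Lett. B {\bf 198}, 61 (1987).
\bibitem{KW} P. Kraus and F. Wilczek, Nucl. Phys. B {\bf 433}, 403 (1995); E. Keski-Vakkuri and P. Kraus, Nucl. Phys. B {\bf 491}, 249 (1997); M. K. Parikh and F. Wilczek, Phys. Rev. Lett. {\bf 85}, 5042 (2000).
\bibitem{neretin} Yu. A. Neretin, arXiv:1104.1936; L. A. Takhtajan and L. D. Faddeev, Izv. Math. {\bf 79}, 388 (2015).
\bibitem{rosenblum} M. Rosenblum, Pacific J. Math. {\bf 10}, 987 (1960); Amer. J. Math. {\bf 87}, 709 (1965); J. D. Pincus, Trans. Amer. Math. Soc. {\bf 121}, 358 (1966).
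\end{thebibliography}

\end{document}
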